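\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{question}{Question}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\Span}[1]{\langle #1\rangle}

\title{A roller coaster theorem for the Whitney numbers of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W_k(M)$ be the number of flats of rank $k$ in a matroid $M$ of rank $r$. By the top-heavy theorem, the first half of the sequence $W_0(M),\ldots,W_r(M)$ is non-decreasing. Rota conjectured that the whole sequence is unimodal, and Divoux, Larson, Lowen, and Wang recently showed that it can have any number of peaks.

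We prove that every ordering occurs among consecutive Whitney numbers, and that the top third of the sequence is essentially unconstrained. If $r\ge 3m+11\ceil{\sqrt m}$, then $W_{r-m},\ldots,W_{r-1}$ can be put in any prescribed order, and their ratios can be prescribed with arbitrary accuracy. The same holds for any window of length $m$ that starts at least $m/2+O(\sqrt m)$ places after the middle. Hence the maximum number of peaks in rank $r$ is $\Theta(r)$. Every ordering also occurs for supersolvable matroids, so Rota's conjecture fails for this class. The proof adapts the method by which Cutler and Pebody settled the Roller Coaster Conjecture for well-covered graphs.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Some of the oldest questions about matroids concern the numbers of points, lines, planes, and higher flats. For a matroid $M$ of rank $r$, let $W_k(M)$ be the number of flats of rank $k$. These are the \emph{Whitney numbers of the second kind}. We call $(W_0(M),\ldots,W_r(M))$ the \emph{Whitney sequence} of $M$, and we write
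\[
	W(M;x)=\sum_{k=0}^r W_k(M)x^k.
\]
Our terminology follows Oxley \cite{Ox}.

The main restriction on the order of these numbers was conjectured by Dowling and Wilson \cite{DW1,DW2}. It was proved for representable matroids by Huh and Wang \cite{HW}, and later in general.

\begin{thm}[Braden, Huh, Matherne, Proudfoot, Wang \cite{BHMPW}]\label{T:top}
If $M$ has rank $r$ and $0\le i\le j\le r-i$, then $W_i(M)\le W_j(M)$. In particular,
\[
	W_0(M)\le W_1(M)\le\cdots\le W_{\ceil{r/2}}(M).
\]
\end{thm}

Rota \cite{Ro} conjectured in 1970 that the Whitney sequence is always unimodal, and Mason \cite{Ma} that it is log-concave. Log-concavity holds for partition lattices \cite{Ha,Li}, for Dowling lattices \cite{St}, and for certain other supersolvable lattices \cite{DDR}. At the index $2$ it was recently proved for all matroids by Dong, Liu, and Mao \cite{DLM}. However, Larson \cite{La} found a counterexample to Mason's conjecture, and Divoux, Lowen, and Wang \cite{DLW} converted it into a counterexample to Rota's. The strongest result in this direction that we know of is the following. A \emph{peak} is a maximal run of equal terms that are larger than the terms adjacent to the run.

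\begin{thm}[Divoux, Larson, Lowen, Wang \cite{DLLW}]\label{T:dllw}
For every $m\ge1$, some matroid has a Whitney sequence with exactly $m$ peaks.
\end{thm}

The construction behind Theorem~\ref{T:dllw} gives an alternating pattern of rises and falls. It does not prescribe the order of the peaks, and its rank is about $3mt$, where $t$ is taken large in terms of $m$.

For independent sets in graphs, the corresponding ordering problems have been solved. Let $i_k(G)$ count the independent sets of size $k$ in $G$. Alavi, Malde, Schwenk, and Erd\H{o}s \cite{AMSE} showed that the numbers $i_k(G)$ with $k\ge1$ can occur in any order. If $G$ is \emph{well-covered}, meaning that its maximal independent sets all have one size, then the first half of the sequence increases, as in Theorem~\ref{T:top}. Michael and Traves \cite{MT}, who proved this, proposed that the second half is arbitrary. This was their Roller Coaster Conjecture.

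\begin{thm}[Cutler, Pebody \cite{CP}]\label{T:cp}
For every $\alpha\ge1$, each strict ordering of $i_{\ceil{\alpha/2}}(G),\ldots,i_\alpha(G)$ is attained by some well-covered graph $G$ with independence number $\alpha$.
\end{thm}

We take up the same problem for matroids. In which orders can consecutive Whitney numbers occur, and does any inequality survive at the top of the sequence?

Cutler and Pebody ask only that a target sequence be attained approximately and up to a scaling factor. They find graphs whose sequences have simple limiting shapes, and they add these shapes together with arbitrary positive weights. We follow this plan, starting from the analogue of their definition. A prime $p$ is fixed throughout the paper.

\begin{definition}\label{D:approx}
A real polynomial $c_0+c_1x+\cdots+c_rx^r$ is an \emph{approximate Whitney polynomial of rank $r$} if, for each $\epsilon>0$, there are a real number $T>0$ and a matroid $M$ of rank $r$, representable over a finite field of characteristic $p$, such that
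\[
	\left|\frac{W_k(M)}{T}-c_k\right|<\epsilon\qquad\text{for }0\le k\le r.
\]
We allow $c_r=0$, and we call $M$ an \emph{$\epsilon$-certificate} for the polynomial.
\end{definition}

In \cite{CP} the shapes are added by the join of graphs, which works because an independent set in a join must lie in a single part. Matroids have no such operation, since flats from two different parts always span a further flat. Our main task is to find a substitute that uses little rank. It comes from the following structure, whose states play the role of the parts of a join.

\begin{definition}\label{D:switch}
Let $\F$ be a finite field of characteristic $p$, and let $V_0$ be an $\F$-vector space of dimension $d+1$. A \emph{switching system} in $V_0$ consists of a spanning set $E_0$ of non-zero vectors, a vector $u\in E_0$, a set $D\subseteq E_0\setminus\{u\}$, and non-zero vectors $f_1,\ldots,f_n\in V_0$ called \emph{switches}.

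A \emph{state} is a hyperplane $Z$ of $V_0$ that is spanned by elements of $E_0$ and does not contain $u$. The switch $f_i$ is \emph{on} at $Z$ if $f_i\notin Z$, and we put $I(Z)=\{i: f_i\notin Z\}$. The system is \emph{level} if there are a function $h:D\to(0,\infty)$ and a constant $\kappa$ such that every state $Z$ satisfies
\[
	|I(Z)|+\sum_{e\in D\setminus Z}h(e)=\kappa.
\]
\end{definition}

Two further ingredients come from the work on Rota's conjecture. One is the use of Whittle's $q$-lift \cite{Wh} to multiply $W_k$ by roughly $q^k$, an idea due to Divoux, Lowen, and Wang \cite{DLW}. The other is to attach a matroid along an element, so that the count of flats depends on whether they contain that element. This is the mechanism in Larson's theta graphs \cite{La}.

Section~\ref{S:construction} turns a level switching system into an approximate Whitney polynomial with one term for each state. In Section~\ref{S:converse} we choose systems for which these terms make up an arbitrary polynomial with non-negative coefficients on a long window. Section~\ref{S:roller} deduces our main results, which are as follows.

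\begin{thm}\label{T:main}
Let $m\ge2$, $k$, and $r$ be integers with
\begin{equation}\label{E:window}
	k+m\le r\qquad\text{and}\qquad 2k\ge r+m+11\ceil{\sqrt m}.
\end{equation}
For every permutation $\pi$ of $\{k,\ldots,k+m-1\}$, there is a matroid $M$ of rank $r$, representable over a finite field of characteristic $p$, with
\[
	W_{\pi(k)}(M)<W_{\pi(k+1)}(M)<\cdots<W_{\pi(k+m-1)}(M).
\]
In particular, $W_{r-m},\ldots,W_{r-1}$ can be put in any order once $r\ge 3m+11\ceil{\sqrt m}$.
\end{thm}

Theorem~\ref{T:top} forces $2k\ge r$ in any such statement, so the position of the window is asymptotically best possible when $m=o(r)$. For the longest windows we reach a third of the sequence. We do not decide whether half can be reached, as it is in Theorem~\ref{T:cp}.

A matroid is \emph{supersolvable} if it has a maximal chain of flats, all of them modular \cite{Sta}. This class contains the positive cases cited above, and we know of no earlier counterexample to Rota's conjecture in it.

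\begin{thm}\label{T:super}
For every $m\ge2$ and every permutation $\pi$ of $\{4m-1,\ldots,5m-2\}$, there is a supersolvable matroid $M$ of rank $5m$ with
\[
	W_{\pi(4m-1)}(M)<W_{\pi(4m)}(M)<\cdots<W_{\pi(5m-2)}(M).
\]
\end{thm}

\section{Matroid Construction}\label{S:construction}

Let $E$ be a set of non-zero vectors in a finite-dimensional space $V$ over $\F_q$, and let $\LL(E)$ be the set of subspaces spanned by subsets of $E$. We identify $E$ with the matroid that it represents. The flats of $E$ correspond to the members of $\LL(E)$, so
\[
	W(E;x)=\sum_{U\in\LL(E)}x^{\dim U}.
\]

\begin{definition}
Let $e\in E$ and $1\le t\le q$. To \emph{attach a line of size $t$ at $e$}, we add a new basis vector $z$ to $V$ and add to $E$ the vectors $z+\lambda e$ for $t$ distinct values $\lambda\in\F_q$.

The \emph{$q$-lift} of $E$ is the set $\widetilde E=\{w\}\cup\{e+\lambda w: e\in E,\ \lambda\in\F_q\}$, where $w$ is a new basis vector.
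\end{definition}

Each operation raises the rank by one. We first find their effect on the flats.

\begin{lem}\label{L:lines}
Let $E'$ be obtained from $E$ by attaching lines of sizes $t_1,\ldots,t_N$ at the vectors $e_1,\ldots,e_N\in E$, which need not be distinct. Then
\[
	W(E';x)=\sum_{U\in\LL(E)}x^{\dim U}\prod_{i:\,e_i\notin U}(1+t_ix)\prod_{i:\,e_i\in U}(1+x).
\]
\end{lem}

\begin{proof}
Let $z_1,\ldots,z_N$ be the new basis vectors. Two new vectors on the $i$th line span the same subspace as one of them together with $e_i$. Hence every $U'\in\LL(E')$ has the form
\[
	U'=U\oplus\Span{z_i+\lambda_ie_i: i\in J},
\]
where $U\in\LL(E)$, $J\subseteq\{1,\ldots,N\}$, and $z_i+\lambda_ie_i\in E'$ for $i\in J$. Every subspace of this form belongs to $\LL(E')$.

Here $U=U'\cap V$, and $J$ is determined by the image of $U'$ modulo $V$. For fixed $U$ and $J$, two choices $(\lambda_i)$ and $(\lambda_i')$ give the same subspace exactly when $(\lambda_i-\lambda_i')e_i\in U$ for all $i\in J$. So an index $i\in J$ contributes $t_i$ choices if $e_i\notin U$, and one choice if $e_i\in U$.
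\end{proof}

The next formula is due to Bonin and Qin \cite[Lemma 4]{BQ}. We include the short proof.

\begin{lem}\label{L:lift}
$W(\widetilde E;x)=W(E;qx)+xW(E;x)$.
\end{lem}

\begin{proof}
The members of $\LL(\widetilde E)$ containing $w$ are the spaces $U\oplus\Span w$ with $U\in\LL(E)$. The others are the spaces $\{v+\varphi(v)w: v\in U\}$, where $U\in\LL(E)$ and $\varphi$ is one of the $q^{\dim U}$ linear functionals on $U$.
\end{proof}

Together, the two operations let us count the flats of $E$ with weights.

\begin{lem}\label{L:weights}
Let $E'$ be as in Lemma~\ref{L:lines}, with $N\ge1$, and let $M$ be its $q$-lift. Put
\[
	T=\prod_{i=1}^N qt_i,\qquad
	\omega(U)=q^{\dim U}\prod_{i:\,e_i\in U}\frac1{t_i},\qquad
	\Omega(x)=\sum_{U\in\LL(E)}\omega(U)x^{\dim U}.
\]
Then the coefficients of $W(M;x)/T-x^N\Omega(x)$ are non-negative, and their sum is at most
\[
	\bigl((1+2/q)^{N+1}-1\bigr)\,\Omega(1).
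\]
\end{lem}

\begin{proof}
By Lemma~\ref{L:lines},
\[
	\frac{W(E';qx)}{T}=\sum_{U\in\LL(E)}\omega(U)x^{\dim U}\prod_{i:\,e_i\notin U}\Bigl(x+\frac1{qt_i}\Bigr)\prod_{i:\,e_i\in U}\Bigl(x+\frac1q\Bigr).
\]
With Lemma~\ref{L:lift}, this gives the non-negativity. It also gives $W(E';q)/T\le(1+1/q)^N\Omega(1)$. At least half of the members of $\LL(E')$ have positive dimension, so $W(E';1)\le 2W(E';q)/q$. Therefore
\[
	\frac{W(M;1)}T=\frac{W(E';q)+W(E';1)}T\le\Bigl(1+\frac2q\Bigr)\Bigl(1+\frac1q\Bigr)^N\Omega(1),
\]
and the bound follows on subtracting $\Omega(1)$.
\end{proof}

We can now give our substitute for the join. Each switch $f_i$ is represented by a pair of vectors that differ by $f_i$. When the switch is on, a subspace can take one vector of the pair, and this increases its weight. When the switch is off, it can only take both together, and this decreases its weight.

\begin{thm}\label{T:switch}
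Consider a level switching system as in Definition~\ref{D:switch}, and put $N=|D|+2n+2$. For all positive real numbers $\mu(e)$, $e\in D$, and $\gamma_1,\ldots,\gamma_n$, the polynomial
\[
	x^{N+d}\sum_{\text{states }Z}\Bigl(\prod_{e\in D\setminus Z}\mu(e)\Bigr)\Bigl(\prod_{i\in I(Z)}\gamma_i\Bigr)x^{|I(Z)|}
\]
is an approximate Whitney polynomial of rank $N+n+d+2$.
\end{thm}

\begin{proof}
Let $q$ tend to infinity through powers of $|\F|$, and put $K=\log q$. Implied constants do not depend on $q$. Extend scalars to $\F_q$, which changes neither the states nor the sets $I(Z)$. Add new basis vectors $y_1,\ldots,y_n$ to $V_0$, and let
\[
	E=E_0\cup\{y_i,\ y_i+f_i: 1\le i\le n\}.
\]
Attach to $E$ the following $N$ lines:
\begin{enumerate}
\item one line of size $t(e)=\ceil{\mu(e)K^{h(e)}}$ at each $e\in D$;
\item one line of size $\tau_i=\ceil{2q/(\gamma_iK)}$ at each of $y_i$ and $y_i+f_i$, for $1\le i\le n$;
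\item two lines of size $q$ at $u$.
\end{enumerate}
For large $q$, all of these sizes are at most $q$. Let $M_q$ be the $q$-lift of the resulting set. Its rank is $(d+1+n)+N+1$. Define $T$, $\omega$, and $\Omega$ as in Lemma~\ref{L:weights}, and put
\[
	Q=q^dK^{\kappa}\prod_{e\in D}\frac1{t(e)},
\]
so that $Q\ge q^dK^{-O(1)}$. We shall find the limit of $\Omega(x)/Q$. For $U\in\LL(E)$, write $U_0=\Span{U\cap E_0}$.

Suppose first that $U_0$ is not a state. If $U$ contains exactly $j$ of the $2n$ vectors $y_i$, $y_i+f_i$, then $\dim U\le\dim U_0+j$. Also $q/\tau_i=O(K)$. If $u\notin U$, then $\dim U_0\le d-1$, so $\omega(U)\le q^{d-1}K^{O(1)}$. If $u\in U$, then $\dim U_0\le d+1$, and the two lines at $u$ contribute a factor $q^{-2}$ to $\omega(U)$, so the same bound holds. Since $|\LL(E)|\le2^{|E|}=O(1)$, all such subspaces together have weight $o(Q)$.

Now suppose that $U_0$ is a state $Z$. Then $u\notin U$ and $V_0=Z\oplus\Span u$, so $U\cap V_0=Z$. If $i\in I(Z)$, then $U$ contains at most one of $y_i$ and $y_i+f_i$. If $i\notin I(Z)$, then it contains both or neither.

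Conversely, make one of these permitted choices for each $i$, and let $U$ be spanned by $Z$ and the chosen vectors. As the $y_i$ are independent modulo $V_0$, we have $U\cap V_0=Z$. Hence $U\cap E$ consists of $Z\cap E_0$ and the chosen vectors, and $\dim U$ is $d$ plus the number of indices $i$ for which something was chosen. The subspaces with $U_0=Z$ therefore contribute exactly
\[
	\Omega_Z(x)=(qx)^d\prod_{e\in D\cap Z}\frac1{t(e)}\prod_{i\in I(Z)}\Bigl(1+\frac{2q}{\tau_i}x\Bigr)\prod_{i\notin I(Z)}\Bigl(1+\frac{q}{\tau_i^2}x\Bigr)
\]
to $\Omega(x)$. Because the system is level,
\[
	\frac{\Omega_Z(x)}Q=x^d\prod_{e\in D\setminus Z}\frac{t(e)}{K^{h(e)}}\prod_{i\in I(Z)}\Bigl(\frac1K+\frac{2q}{K\tau_i}x\Bigr)\prod_{i\notin I(Z)}\Bigl(1+\frac{q}{\tau_i^2}x\Bigr).
\]
As $q\to\infty$, we have $t(e)/K^{h(e)}\to\mu(e)$, $2q/(K\tau_i)\to\gamma_i$, and $q/\tau_i^2\to0$. Summing over the states, we obtain the coefficientwise limit
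\[
	\frac{\Omega(x)}Q\longrightarrow x^d\sum_Z\Bigl(\prod_{e\in D\setminus Z}\mu(e)\Bigr)\Bigl(\prod_{i\in I(Z)}\gamma_i\Bigr)x^{|I(Z)|}.
\]
In particular $\Omega(1)/Q$ is bounded. By Lemma~\ref{L:weights}, $W(M_q;x)/(TQ)$ converges to $x^N$ times this limit, as required.
\end{proof}

\section{Partial converse to Theorem~\ref{T:top}}\label{S:converse}

This section shows that the windows in Theorem~\ref{T:main} can take any shape.

\begin{thm}\label{T:shape}
Let $m\ge2$, $k$, and $r$ satisfy \eqref{E:window}. For all non-negative real numbers $c_0,\ldots,c_{m-1}$, the polynomial $x^k\sum_{j=0}^{m-1}c_jx^j$ is an approximate Whitney polynomial of rank $r$.
\end{thm}

We start with a simple system, in which each state has its own weight. It uses more rank than we can afford for Theorem~\ref{T:shape}, but its certificates are supersolvable.

\begin{lem}\label{L:fan}
For $m\ge2$ and positive real numbers $c_0,\ldots,c_{m-1}$, the polynomial $x^{4m-1}\sum_{j=0}^{m-1}c_jx^j$ is an approximate Whitney polynomial of rank $5m$. Its certificates can be chosen to be supersolvable.
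\end{lem}

\begin{proof}
Let $V_0$ have basis $u_0,\ldots,u_{m-1}$ over $\F_p$. Put $f_i=u_i+\cdots+u_{m-1}$ for $0\le i<m$, and put $f_m=0$. Take
\[
	D=\{u_0,\ldots,u_{m-1}\},\qquad E_0=D\cup\{f_0,\ldots,f_{m-1}\},\qquad u=f_0,
\]
with switches $f_1,\ldots,f_{m-1}$. Then $d=n=m-1$ and $N=3m$.

The vectors $u_a=f_a-f_{a+1}$ and $f_i=f_i-f_m$ represent the cycle matroid of the graph on $\{0,\ldots,m\}$ with edges $\{a,a+1\}$ and $\{i,m\}$. A state thus corresponds to a partition of the vertices into two connected parts that separates $0$ from $m$. Deleting $m$ leaves a path, so the part containing $0$ is an interval $\{0,\ldots,a\}$. Hence the states are the hyperplanes
\[
	Z_a=\Span{u_{a'}: a'\ne a},\qquad 0\le a<m.
\]
We have $D\setminus Z_a=\{u_a\}$ and $I(Z_a)=\{1,\ldots,a\}$, so the system is level with $h(u_a)=m-a$. Theorem~\ref{T:switch}, with $\mu(u_a)=c_a$ and all $\gamma_i=1$, gives the first assertion.

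Call a set of vectors \emph{layered} if it is a union of layers $L_1,\ldots,L_\rho$ such that, for each $j$,
\begin{enumerate}
\item $L_1\cup\cdots\cup L_j$ has rank $j$, and no vector of $L_j$ is in the span of the earlier layers; and
\item any two non-parallel vectors of $L_j$ have a linear combination that lies in an earlier layer.
\end{enumerate}
The sets $L_1\cup\cdots\cup L_j$ then form a maximal chain of flats, each of which meets every line of the next. A hyperplane meeting every line is modular, and a modular flat of a modular flat is modular \cite[Section 6.9]{Ox}. So a layered set is supersolvable.

The set $E$ in the proof of Theorem~\ref{T:switch} is layered. Take first $\{f_{m-1}\}$, then $\{u_a,f_a\}$ for $a=m-2,\ldots,0$, and then the pairs $\{y_i,y_i+f_i\}$. Each attached line adds one more layer.

Finally, the $q$-lift of a layered set is layered, with first layer $\{w\}$ followed by the lifts of the old layers. To check (2), take non-parallel vectors $e+\lambda w$ and $e'+\lambda'w$ from one lifted layer. If $e$ and $e'$ are parallel, then $w$ is a combination of the two. Otherwise some combination of $e$ and $e'$ lies in an earlier layer, and the same combination of the lifted vectors lies in the lift of that layer. Thus $M_q$ is supersolvable.
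\end{proof}

To save rank, we index $s^2$ states by pairs $(a,b)$, which needs only $2s-1$ dimensions. The switches must then do two jobs. The number that are on determines the exponent of a term, and their weights $\gamma_i$ determine its coefficient.

\begin{lem}\label{L:grid}
For $s\ge2$ and positive real numbers $c_0,\ldots,c_{s^2-1}$, the polynomial
\[
	x^{2s^2+7s-5}\sum_{j=0}^{s^2-1}c_jx^j
\]
is an approximate Whitney polynomial of rank $3s^2+7s-4$.
\end{lem}

\begin{proof}
Let $\F=\F_{p^2}$ and choose $\theta\in\F\setminus\{0,-1\}$. Let $V_0$ be generated by $u_0,\ldots,u_{s-1},v_0,\ldots,v_{s-1}$, subject only to the relation $\sum_au_a=\sum_bv_b$. Call this common sum $u$. Let $D$ be the set of the $2s$ generators, and let $E_0=D\cup\{u\}$. Here $d=2s-2$.

A state does not contain $u$, so it omits at least one $u_a$ and at least one $v_b$. Having dimension $2s-2$, it omits exactly one of each. Hence the states are the hyperplanes $Z_{ab}=\ker\varphi_{ab}$ for $0\le a,b<s$, where the functional $\varphi_{ab}$ is $1$ on $u_a$ and $v_b$ and is $0$ on the other generators. In particular, $D\setminus Z_{ab}=\{u_a,v_b\}$.

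We use three families of switches:
\begin{align*}
	g_\alpha&=u_\alpha+\cdots+u_{s-1} &&(1\le\alpha<s),\\
	g'_\beta&=v_\beta+\cdots+v_{s-1} &&(1\le\beta<s),\\
	f_{\alpha\beta}&=g_\alpha+\theta v_\beta &&(1\le\alpha<s,\ 0\le\beta<s).
\end{align*}
Thus $n=s^2+s-2$ and $N=2s^2+4s-2$. At $Z_{ab}$, the switch $g_\alpha$ is on exactly when $\alpha\le a$, and $g'_\beta$ is on exactly when $\beta\le b$. Since $1$, $\theta$, and $1+\theta$ are non-zero, $f_{\alpha\beta}$ is on exactly when $\alpha\le a$ or $\beta=b$. It follows that
\[
	|I(Z_{ab})|=a+b+\bigl(as+(s-1-a)\bigr)=as+b+s-1.
\]
So the system is level, with $h(u_a)=s(s-a)$ and $h(v_b)=s-b$.

Give the switches $g_\alpha$ and $g'_\beta$ weight $1$, and give $f_{\alpha\beta}$ the weight
\[
	\gamma_{\alpha\beta}=\frac{c_{(\alpha-1)s+\beta}}{c_{\alpha s+\beta}}.
\]
Put
\[
	\mu(u_a)=\prod_{\alpha=1}^a\prod_{\beta=0}^{s-1}\gamma_{\alpha\beta}^{-1}\qquad\text{and}\qquad\mu(v_b)=c_{(s-1)s+b}.
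\]
In Theorem~\ref{T:switch}, the term belonging to $Z_{ab}$ has coefficient
\[
	\mu(u_a)\mu(v_b)\Bigl(\prod_{\alpha=1}^a\prod_{\beta=0}^{s-1}\gamma_{\alpha\beta}\Bigr)\prod_{\alpha=a+1}^{s-1}\gamma_{\alpha b}
	=c_{(s-1)s+b}\prod_{\alpha=a+1}^{s-1}\frac{c_{(\alpha-1)s+b}}{c_{\alpha s+b}}=c_{as+b}.
\]
Its exponent is $N+d+(s-1)+as+b=2s^2+7s-5+(as+b)$, and $as+b$ takes each value from $0$ to $s^2-1$ once. The rank is $N+n+d+2=3s^2+7s-4$.
\end{proof}

It remains to move the window and adjust the rank.

\begin{lem}\label{L:move}
The approximate Whitney polynomials of rank $r$ are closed under coefficientwise limits. Moreover, if $P$ is one of them, then:
\begin{enumerate}
\item $xP$ is an approximate Whitney polynomial of rank $r+2$;
\item if $P(0)=0$ and $\deg P\le r-2$, then $P$ is an approximate Whitney polynomial of rank $r-1$.
\end{enumerate}
\end{lem}

\begin{proof}
Closure under limits is immediate from Definition~\ref{D:approx}. Let $M$ be an $\epsilon$-certificate for $P$, with scaling factor $T$.

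For (1), take the direct sum with the $t$-point line $U_{2,t}$. Then
\[
	\frac{W(M\oplus U_{2,t};x)}{tT}=\frac{W(M;x)}T\cdot\frac{1+tx+x^2}t,
\]
which tends to $xW(M;x)/T$ as $t\to\infty$. Both summands are representable over a sufficiently large finite field of characteristic $p$.

For (2), truncate $M$ to rank $r-1$. This leaves $W_0,\ldots,W_{r-2}$ unchanged and replaces $W_{r-1}$ by $1$. Since $P(0)=0$, we have $1/T=W_0(M)/T<\epsilon$, so the truncation is an $\epsilon$-certificate for $P$. To represent it, pass to a finite extension field over which some vector lies in no proper subspace spanned by elements of $M$, and take the quotient by that vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:shape}]
Put $s=\ceil{\sqrt m}$, $k_0=2s^2+7s-5$, and $r_0=3s^2+7s-4$. Then $s\ge2$ and $s^2-2s+2\le m\le s^2$. By Lemma~\ref{L:grid} and closure under limits, $x^{k_0}\sum_{j<m}c_jx^j$ is an approximate Whitney polynomial of rank $r_0$.

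The two inequalities in \eqref{E:window} give
\[
	k\ge 2m+11s\ge 2s^2+7s+4>k_0.
\]
Applying Lemma~\ref{L:move}(1) $k-k_0$ times, we find that $x^k\sum_{j<m}c_jx^j$ is an approximate Whitney polynomial of rank
\[
	r_0+2(k-k_0)=2k-(s^2+7s-6)\ge r+m+11s-(s^2+7s-6)>r.
\]
This polynomial has no constant term, and its degree is at most $k+m-1\le r-1$. So Lemma~\ref{L:move}(2), used repeatedly, lowers the rank to $r$.
\end{proof}

\section{Proof of the roller coaster theorems}\label{S:roller}

As in \cite{CP}, a sufficiently accurate certificate inherits the order of its target.

\begin{lem}\label{L:order}
Let $M$ be a $\frac12$-certificate for a polynomial $\sum_jc_jx^j$ with integer coefficients. If $c_i<c_j$, then $W_i(M)<W_j(M)$.
\end{lem}

\begin{proof}
If $T$ is the scaling factor, then $W_i(M)/T<c_i+\frac12\le c_j-\frac12<W_j(M)/T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
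By Theorem~\ref{T:shape}, $\sum_{j=0}^{m-1}(j+1)x^{\pi(k+j)}$ is an approximate Whitney polynomial of rank $r$. Apply Lemma~\ref{L:order} to a $\frac12$-certificate. The last assertion is the case $k=r-m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:super}]
By Lemma~\ref{L:fan}, $\sum_{j=0}^{m-1}(j+1)x^{\pi(4m-1+j)}$ has a supersolvable $\frac12$-certificate of rank $5m$. Apply Lemma~\ref{L:order}.
\end{proof}

We also obtain the order of growth of the number of peaks.

\begin{cor}\label{C:peaks}
The maximum number of peaks in the Whitney sequence of a matroid of rank $r$ is at least $r/6-O(\sqrt r)$ and at most $r/4+1$.
\end{cor}

\begin{proof}
For large $r$, take the greatest $m$ with $3m+11\ceil{\sqrt m}\le r$, so that $m=r/3-O(\sqrt r)$. Apply Theorem~\ref{T:shape} with $k=r-m$ and coefficients $2,1,2,1,\ldots$. By Lemma~\ref{L:order}, each coefficient $2$ gives a peak of a $\frac12$-certificate, so there are at least $m/2$ peaks.

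For the upper bound, consider the last index of each peak. These indices lie between $\ceil{r/2}$ and $r$ by Theorem~\ref{T:top}, and no two of them are consecutive.
\end{proof}

Finally, no weakened form of log-concavity can hold on these windows, even with constants that depend on the rank.

\begin{cor}\label{C:none}
Let $m\ge2$, $k$, and $r$ satisfy \eqref{E:window}, and let $\Phi:[0,\infty)^m\to\mathbb R$ be continuous and positively homogeneous. If $\Phi(W_k(M),\ldots,W_{k+m-1}(M))\ge0$ for every matroid $M$ of rank $r$, then $\Phi\ge0$ on all of $[0,\infty)^m$.
\end{cor}

\begin{proof}
By Theorem~\ref{T:shape}, positive multiples of the vectors $(W_k(M),\ldots,W_{k+m-1}(M))$ are dense in $[0,\infty)^m$.
\end{proof}

\section{Conclusion}\label{S:conclusion}

Let $m(r)$ be the largest $m$ for which every strict ordering of $W_{r-m},\ldots,W_{r-1}$ occurs in rank $r$. Theorems~\ref{T:main} and~\ref{T:top} give
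\[
	\frac r3-O(\sqrt r)\le m(r)\le\frac r2.
\]
The fraction $1/3$ is the natural limit of our construction. A switch lengthens the window by one place, but its two lines also push the window up by two places. The exact analogue of Theorem~\ref{T:cp} therefore remains open.

\begin{question}
Is $m(r)=(1/2-o(1))r$? If not, what restriction do matroids satisfy between ranks $r/2$ and $2r/3$?
\end{question}

Our matroids can have any prescribed positive characteristic, but their fields are very large. It would be interesting to know whether a positive fraction of the Whitney sequence can still be ordered at will for matroids over a fixed finite field, or over the real numbers.

\end{document}
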